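\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Semi}{Semi}
\DeclareMathOperator{\Strong}{Strong}
\DeclareMathOperator{\Elem}{Elem}
\DeclareMathOperator{\Sym}{\mathbf S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title{Positive cycles on powers of an abelian variety:\\ a complete comparison of the cones}
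\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a very general principally polarized abelian variety of dimension $n\ge2$. In every codimension on every power $A^e$, we decide which inclusions between the cones of products of divisors and of pseudoeffective, strongly positive and semipositive classes are strict. This answers a question of Rempel. For $n\ge3$ we also show that in each codimension $n<k<ne-n$, and in no other, some effective class cannot be obtained from divisors by intersections, pullbacks, pushforwards and positive linear combinations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a complex abelian variety with tangent space $V$, and let $\N^k(B)$ be the real vector space spanned by the classes of cycles of codimension $k$. Such a class is a constant $(k,k)$-form, hence a Hermitian form on $\bigwedge^kV$. Following \cite{DELV,Re}, we consider five convex cones.
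\begin{enumerate}
\item $\Psef^k(B)$ is the closure of the effective cone, and $\Nef^k(B)$ is dual to $\Psef^{\dim B-k}(B)$.
\item $\Sym^k\Psef^1(B)$ is generated by the products of $k$ pseudoeffective divisor classes. As in \cite{Re}, no closure is taken.
\item $\Strong^k(B)$ consists of the classes that are sums of forms $\prod_{j=1}^k i\,l_j\wedge\bar l_j$ with $l_j\in V^*$.
\item $\Semi^k(B)$ consists of the classes whose Hermitian form is semipositive.
\end{enumerate}
They satisfy
\begin{equation}\label{chain}
\Sym^k\Psef^1(B)\subset\Psef^k(B)\subset\Strong^k(B)\subset\Semi^k(B)\subset\Nef^k(B),
\end{equation}
with equalities for divisors and for curves. From now on, $A$ is a very general principally polarized abelian variety of dimension $n\ge2$ and $B=A^e$. We write $d=ne-k$ for the dimension of the cycles.

\begin{question}[{cf.\ \cite[Question 1.5]{Re}}]
For which $(n,e,k)$ are the inclusions in \eqref{chain} equalities?
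\end{question}

On $A\times A$, Debarre, Ein, Lazarsfeld and Voisin \cite[Corollary C]{DELV} proved that the first four cones agree for $k=2$, and the first three for $k=2n-2$. Rempel \cite[Theorem 1.6]{Re} proved that the first and the fourth differ for $3\le k\le n$ and $e\ge2$, and agree for $(n,e,k)=(3,2,4)$. He left open which of the three steps between them is strict. He also showed that the last inclusion is strict whenever $k,d\ge2$ \cite[proof of Theorem 4.9]{Re}. We settle the other three inclusions in all cases.

\begin{thm}\label{main}
Let $n,e\ge2$ and $2\le k\le ne-2$.
\begin{enumerate}
\item One has $\Sym^k\Psef^1(A^e)=\Psef^k(A^e)$ if and only if $k\le n$, or $d=2$, or $d=n=3$.
\item Each of the equalities $\Psef^k(A^e)=\Strong^k(A^e)$ and $\Strong^k(A^e)=\Semi^k(A^e)$ holds if and only if $e=2$ and $k\in\{2,2n-2\}$.
\end{enumerate}
\end{thm}

Thus, on these varieties, the conjectured equality $\Psef^k=\Strong^k$ \cite[Conjecture 1.4]{Re} holds only in the cases already treated in \cite{DELV}.

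Since products of divisors do not suffice, it is natural to allow more operations. A real linear map $g:\RR^m\to\RR^e$ induces a pushforward $g_*$ from $A^m$ to $A^e$ (see \S\ref{monomials}). We call a class \emph{elementary} if it is a finite sum of classes $g_*(D_1\cdots D_K)$, where $m$ and $g$ are arbitrary and $D_j\in\Psef^1(A^m)$. Elementary classes form a cone $\Elem^k(A^e)\subset\Psef^k(A^e)$. They are stable under intersections, Pontryagin products, pullbacks and pushforwards.

\begin{question}
Is every effective class on $A^e$ elementary?
\end{question}

\begin{thm}\label{exotic}
Let $n\ge3$. Then $\Elem^k(A^e)=\Psef^k(A^e)$ if and only if $\min(k,d)\le n$. In every other codimension, some effective class is not elementary.
\end{thm}

This gives sharp statements about closed cones as well.

\begin{cor}\label{closed}
Let $n\ge3$.
\begin{enumerate}
\item The closure of $\Sym^k\Psef^1(A^e)$ is $\Psef^k(A^e)$ if and only if $k\le n$ or $d\le\min(n,e)$.
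\item The closed cone generated by the products of divisors together with the Pontryagin products of curves is $\Psef^k(A^e)$ if and only if $\min(k,d)\le n$.
\end{enumerate}
\end{cor}

The equalities come from a degeneration of $A$ to a product of Tate curves. The idea of constraining cycles on very general abelian varieties by such degenerations is due to Kontsevich (see \cite{Zh}, and \cite{EGS} for a recent application).

Most of the paper concerns the strict inclusions. For Theorem \ref{exotic}, we choose a complete intersection $Y\subset A^3$ and a divisor class $D$ that is big on $Y$ but not pseudoeffective on $A^3$. The class $Y\cdot D$ is then effective. A normal form for elementary classes (Proposition \ref{normal}) shows that it is not elementary. For the second part of Theorem \ref{main}, we use the invariance of all classes under the unitary group of the polarization. Remark \ref{open} lists what remains open.

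\section{The structure of the algebra $\N^\bullet(A^e)$}

\subsection{Monomials and duality}\label{monomials}

Let $U$ be the tangent space of $A$, with coordinates $z_1,\dots,z_n$ in which the polarization is $\theta=\frac i2\sum z_s\wedge\bar z_s$. Let $W$ be the space of linear forms on $\RR^e$, with its standard orthonormal basis $\ee_1,\dots,\ee_e$. Then $V^*=U^*\otimes_\RR W$. For $w\in W$, write $z_sw=z_s\otimes w$ and
\[
\eta_{s,w}=\tfrac i2\,z_sw\wedge\overline{z_sw},\qquad
\theta_w=\sum_{s=1}^n\eta_{s,w},\qquad \theta_j=\theta_{\ee_j},\qquad h=\sum_j\theta_j .
\]
If $w$ is integral, $\theta_w$ is the pullback of $\theta$ by $w:A^e\to A$. We use three known facts \cite[\S\S2.3, 3.1]{Re}. The $\theta_w$ generate $\N^\bullet(A^e)$; the map $w^2\mapsto\theta_w$ identifies $\Sym^2W$ with $\N^1(A^e)$; and $\Psef^1(A^e)$ consists of the sums of classes $\theta_w$. By a \emph{product} we mean a class $\theta_{w_1}\cdots\theta_{w_k}$.

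The form $\eta_{s,w_1}\cdots\eta_{s,w_r}$ depends only on $\zeta_s=w_1\wedge\dots\wedge w_r$, and does so quadratically. Multiplying one such form for each $s$ gives a \emph{monomial} $[\zeta_1|\cdots|\zeta_n]$, of multidegree $(\deg\zeta_s)_s$. Monomials are strongly positive, and
\begin{equation}\label{expand}
\theta_{w_1}\cdots\theta_{w_k}=\sum_{S_1\sqcup\dots\sqcup S_n=\{1,\dots,k\}}[w_{S_1}|\cdots|w_{S_n}],
\qquad w_S=\bigwedge_{j\in S}w_j .
\end{equation}
For $k\le n$, let $\tau(\alpha)\in(\Sym^2W)^{\otimes k}$ be the part of $\alpha\in\N^k(A^e)$ of multidegree $(1,\dots,1,0,\dots,0)$. By \eqref{expand},
\begin{equation}\label{tau}
\tau(\theta_{w_1}\cdots\theta_{w_k})=\sum_{\pi\in\mathfrak S_k}w_{\pi(1)}^2\otimes\dots\otimes w_{\pi(k)}^2 .
\end{equation}
So $\tau$ is an isomorphism onto the symmetric tensors, and $\N^k=\Sym^k\N^1$ for $k\le n$.

Let $\FF$ be the Hodge star operator of $h$. It permutes the monomials and preserves strong positivity and semipositivity. It turns the cup product into the Pontryagin product $*$. Identify $\RR^e$ with $W$ and put $\gamma_v=\FF\theta_v$. For integral $v$, this is the image of the curve class $\theta^{n-1}/(n-1)!$ by $v:A\to A^e$. Hence $\FF$ preserves $\N^\bullet(A^e)$, and the classes
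\[
\gamma_{v_1}*\dots*\gamma_{v_d}=\FF(\theta_{v_1}\cdots\theta_{v_d})
\]
are pseudoeffective. The operator $\iota_v\alpha=\frac1{n!}\gamma_v^{*n}*\alpha$ is integration along $U\otimes v$. It preserves pseudoeffectivity, and it acts on a monomial by contracting every $\zeta_s$ with $v$.

A \emph{class on} a real vector space $L$ of dimension $m$ means a class on $A^m$, after the choice of a basis. A linear map $g:L\to L'$ induces $g_*$ on homology $\bigwedge^\bullet_\RR(U\otimes L)$ and $g^*$ on cohomology. Both preserve pseudoeffectivity, because rational maps are dense. They satisfy the projection formula, and base change for transverse fibre products of vector spaces. In these formulas we ignore positive constant factors.

We shall often use that $\Psef^k$ contains no line. Thus, if $\theta_w^r$ or $\iota_v$ kills a sum of pseudoeffective classes, it kills each term.

\subsection{Products of divisors}

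We recall the matroid union theorem \cite[Chapter 42]{Sch}. In a finite family $E$ of vectors, the subfamilies that can be partitioned into $n$ linearly independent ones are the independent sets of a matroid. Its rank is the minimum of $n\dim F+\#\{u\in E:u\notin F\}$ over all subspaces $F$.

\begin{lemma}\label{matroid}
Let $\beta=\theta_{u_1}\cdots\theta_{u_K}$ be a product on $L$. For a subspace $F\subset L^*$, put $\delta(F)=n\dim F-\#\{j:u_j\in F\}$. Then $\beta\ne0$ if and only if $\delta(F)\ge0$ for all $F$. If $\beta\neq0$, the following hold.
\begin{itemize}
\item[(a)] $\theta_w^{b+1}\beta=0$ if and only if $w$ lies in some $F$ with $\delta(F)\le b$.
\item[(b)] $\iota_v\beta\ne0$ if and only if $u_j(v)\ne0$ for at least $n$ indices $j$.
\item[(c)] If $g_*\beta\ne0$ and $\theta_w^r\,g_*\beta=0$, then $\theta_{g^*w}^r\beta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{expand}, $\beta\ne0$ exactly when the $u_j$ are independent in the above matroid. This gives the first assertion and (a).

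For (b), note that $\iota_v\beta\neq0$ exactly when some partition into $n$ linearly independent parts has, in every part, a form that is nonzero on $v$. If one part has no such form and another has two, we can move one of these two to the first part. This proves (b).

In (c), the class $g_*\beta$ has positive degree. So the $u_j$ can be completed by forms $g^*\ee_i$ to an independent family of size $n\dim L$. If $\theta_{g^*w}^r\beta\ne0$, its factors can be completed in the same way, by the augmentation property of matroids. Then $\theta_w^r\,g_*\beta$ has positive degree.
\end{proof}

We use $\delta$ in the manner of Hrushovski's predimension \cite{Hr}.

\section{Positive classes}

\subsection{The pseudoeffective cone}

For an elliptic curve $E$, we write $\eta_w$ for the class $\theta_w$ on $E^e$. The asymptotic computation below is of the kind carried out in \cite[\S3]{BJ}.

\begin{prop}\label{tate}
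Let $Y$ be a smooth complex projective variety defined over an algebraically closed field $K\subset\CC$, and let $E$ be an elliptic curve with $j(E)\notin K$. Let $Z\subset E^e\times Y$ be a subvariety of dimension $d$, and let $0\le r\le d$. There are finitely many decomposable $\xi_\sigma\in\bigwedge^r\RR^e$ and effective $\QQ$-cycles $Z_\sigma$ on $Y$ such that
\[
\int_Z\eta_{w_1}\cdots\eta_{w_r}\,\psi=\sum_\sigma\langle\xi_\sigma,w_1\wedge\dots\wedge w_r\rangle^2\int_{Z_\sigma}\psi
\]
for all $w_1,\dots,w_r\in W$ and $\psi\in H^{2d-2r}(Y,\RR)$.
\end{prop}

\begin{proof}
Spread $(E,Z)$ out over a $K$-variety, with flat and geometrically integral fibres. The integrals are constant in this family and the $j$-invariant is not. Restrict to a complex curve on which $j$ is nonconstant, and work near a pole of $j$.

After a base change, $E_t=\CC^*/t^{N\ZZ}$. By semistable reduction \cite{KKMS}, we may assume that there is a manifold $\mathcal X$, proper over the $t$-disc, whose fibre $X_0$ is reduced with simple normal crossings and whose other fibres $X_t$ are smooth and map birationally to $Z_t$. We may also assume that $\mathcal X$ maps to $Y$ and to the Tate model of each of the $e$ factors.

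Near a point of $X_0$, take coordinates $x_0,\dots,x_d$ with $|x_i|<1$ and $t=x_0\cdots x_p$. The multiplicative coordinate $u_a$ of the $a$-th factor is defined up to a power of $t$, and equals $\prod_{i\le p}x_i^{m_{ai}}$ times a unit. Put $m_i=(m_{ai})_a\in\ZZ^e$.

Let $X_\sigma$ run over the connected components of the intersections of $r+1$ components of $X_0$. If $X_\sigma$ is locally $x_0=\dots=x_r=0$, put
\[
\xi_\sigma=(m_1-m_0)\wedge\dots\wedge(m_r-m_0).
\]
Up to sign, this depends only on $\sigma$.

Let $\ell=-\log|t|$ and $\omega_w=\sum_aw_a\,du_a/u_a$. On $X_t$, the class $\eta_w$ is represented by $(2\pi N\ell)^{-1}\frac i2\omega_w\wedge\bar\omega_w$. It therefore suffices to prove, for every smooth $(2d-2r)$-form $\varphi$ on $\mathcal X$, that
\begin{equation}\label{limit}
\lim_{t\to0}\frac1{(2\pi\ell)^r}\int_{X_t}\varphi\wedge\prod_{a=1}^r\tfrac i2\omega_{w_a}\wedge\bar\omega_{w_a}
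=\frac1{r!}\sum_\sigma\langle\xi_\sigma,w_1\wedge\dots\wedge w_r\rangle^2\int_{X_\sigma}\varphi .
\end{equation}

We may assume that $\varphi$ has compact support in one chart. Divide $X_t$ according to which of $|x_0|,\dots,|x_p|$ is smallest. Where $|x_0|$ is smallest, use $x_1,\dots,x_d$ as coordinates. There $dx_0=-\sum_{i=1}^p(x_0/x_i)\,dx_i$ has bounded coefficients, and so has
\[
\omega_w-\sum_{i=1}^p\langle m_i-m_0,w\rangle\,dx_i/x_i .
\]
The integrand is thus a sum of bounded multiples of $(x_I\bar x_J)^{-1}$, with $I,J\subset\{1,\dots,p\}$ of size at most $r$. Since $|t|\le|x_i|<1$ for $i\le p$, such a term contributes $O(\ell^{|I\cap J|})$. So only the terms with $I=J$ of size $r$ survive in the limit. These are
\[
\langle\xi_\sigma,w_1\wedge\dots\wedge w_r\rangle^2\ \varphi\wedge\prod_{a\in I}\frac{i\,dx_a\wedge d\bar x_a}{2|x_a|^2},
\]
where $X_\sigma$ is given by $x_a=0$ for $a\in I\cup\{0\}$.

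For $a\in I$, write $x_a=\exp(-\ell s_a+i\vartheta_a)$ with $s_a\in[0,1]$, and fix nonzero values of the other coordinates. As $\ell\to\infty$, the region of integration tends almost everywhere to the set where $0<s_a<1-\sum_{b\in I}s_b$ for all $a\in I$. This set has volume $1/(r+1)!$. On it, $x_0$, the $x_a$ with $a\in I$, and the $x_0/x_a$ with $1\le a\notin I$ all tend to $0$. By dominated convergence, we obtain the term $\sigma$ of \eqref{limit} with $1/(r+1)!$ in place of $1/r!$. Each $\sigma$ arises from $r+1$ regions, which proves \eqref{limit}.
\end{proof}

\begin{prop}\label{split}
Every pseudoeffective class on $A^e$ is a sum of monomials.
\end{prop}

\begin{proof}
The monomials of degree one with respect to $h$ form a compact set, so the sums of monomials form a closed cone. It is therefore enough to treat the class $\alpha$ of an effective cycle.

Choose elliptic curves $E_1,\dots,E_n$ with algebraically independent $j$-invariants. Since $A$ is very general, the cycle specializes to an effective cycle on $(\prod E_s)^e=\prod E_s^e$, whose class is the same polynomial in the $\theta_w$. Take for $z_s$ a coordinate on $E_s$, and apply Proposition \ref{tate} to $E_1,\dots,E_n$ in turn.

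This shows that, in each multidegree, $\alpha$ pairs with all monomials in the same way as some sum of monomials. The span of the monomials contains $\alpha$ and is stable under $\FF$. So the intersection pairing is nondegenerate on it, and the result follows.
\end{proof}

\begin{cor}\label{stable}
Let $k\le n$.
\begin{itemize}
\item[(a)] $\Psef^k(A^e)=\Sym^k\Psef^1(A^e)$, and $\Psef^{ne-k}(A^e)=\FF\Psef^k(A^e)$ is generated by the classes $\gamma_{v_1}*\dots*\gamma_{v_k}$.
\item[(b)] Let $w_i\in W$ be nonzero and pairwise nonproportional, and let $1\le a_i\le n$. If $\alpha\in\Psef^k(A^e)$ is killed by every $\theta_{w_i}^{n-a_i+1}$, then $\alpha$ is $\prod\theta_{w_i}^{a_i}$ times a pseudoeffective class.
\end{itemize}
\end{cor}

\begin{proof}
If $\alpha\in\N^k(A^e)$ is a sum of monomials, then $\tau(\alpha)$ is a sum of tensors $w_1^2\otimes\dots\otimes w_k^2$. Symmetrizing and using \eqref{tau}, we see that $\alpha$ is a sum of products. By Proposition \ref{split}, this applies to every pseudoeffective class of codimension $k$, and to the transform by $\FF$ of every pseudoeffective class of dimension $k$. This proves (a).

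For (b), we may now assume that $\alpha$ is a product. As $k\le n$, a subspace $F$ with $\delta(F)<n$ has dimension at most one. By Lemma \ref{matroid}(a), the line $\RR w_i$ contains at least $a_i$ factors.
\end{proof}

\subsection{The elementary cone}

Let $\Elem^k_m(A^e)$ be the cone generated by the classes $g_*\beta$, where $\beta$ is a product on $\RR^m$. These cones increase with $m$, and their union is $\Elem^k(A^e)$. The normalization in the next proof is that of Barthe \cite{Ba}.

\begin{lemma}\label{compact}
Each $\Elem_m^k(A^e)$ is closed. In particular, $\Elem_e^k(A^e)$ is the closure of $\Sym^k\Psef^1(A^e)$.
\end{lemma}

\begin{proof}
Let $\beta=\prod\theta_{u_j}$ and $w_i=g^*\ee_i$, and suppose that $g_*\beta\ne0$. There are then $n$ bases of $(\RR^m)^*$, drawn from the $u_j$ and $w_i$, which together use each $u_j$ exactly once. By the Cauchy--Binet formula, the function
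\[
t\longmapsto\log\det\Big(\sum\exp(t_j)u_j^2+\sum w_i^2\Big)-\frac1n\sum t_j
\]
is bounded below, so its gradient takes arbitrarily small values. After rescaling the $u_j$ and changing basis, we may thus assume that $\sum u_j^2+\sum w_i^2$ is the identity matrix and that each $|u_j|^2$ is as close to $1/n$ as we wish. The ray of $g_*\beta$ is unchanged.

Given a sequence of generators, we may therefore assume that their data converge to data with $|u_j|^2=1/n$. For every subspace $F$, taking traces on $F$ and on $F^\perp$ gives
\[
\#\{u_j\in F\}\le n\dim F,\qquad
\#\{u_j\notin F\}+n\,\#\{w_i\notin F\}\ge n(m-\dim F).
\]
By the matroid union theorem, the $u_j$ extend by copies of the $w_i$ to an independent family of size $nm$. So the limit class is nonzero.

Hence the generators of degree one form a compact set, and the cone is closed. The last assertion follows because invertible maps $g$ are dense.
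\end{proof}

\begin{prop}\label{normal}
Let $\alpha$ be an elementary class. Suppose that $\theta_{w_i}^{b_i+1}\alpha=0$ for finitely many $w_i\in W$ and integers $b_i<n$. Then $\alpha$ is a sum of classes
\[
g_*\Big(\rho\prod_{x\in X}\theta_x^{n-1}\Big),\qquad g:L\to\RR^e,
\]
where $\rho$ is pseudoeffective on $L$, the set $X\subset L^*$ is finite, and each $g^*w_i$ is a linear combination of at most $b_i$ elements of $X$.
\end{prop}

\begin{proof}
We first describe a way of rewriting a nonzero product $\beta$ on $L$. Let $F\subset L^*$ satisfy $c=\delta(F)\le n$. The factors lying in $F$ form a class of dimension $c$ on the quotient $F^*$ of $L$. By Corollary \ref{stable}(a), it is a sum of pushforwards of $\theta_{x_1}^{n-1}\cdots\theta_{x_c}^{n-1}$ by maps $\RR^c\to F^*$, where the $x_t$ are the coordinates of $\RR^c$.

By base change and the projection formula, $\beta$ is a sum of classes $f_*\beta'$, where
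\[
f:L'=L\times_{F^*}\RR^c\to L
\]
and $\beta'$ is a product killed by each $\theta_{x_t}^2$. The space $f^*F$ lies in the span of the $x_t$, and $\dim L'=\dim L-\dim F+c$. We discard the terms with $f_*\beta'=0$. By Lemma \ref{matroid}(c), every relation $\theta_u^r\beta=0$ then gives $\theta_{f^*u}^r\beta'=0$.

Now we may assume that $\alpha=g_*\beta\ne0$ with $\beta$ a product. By Lemma \ref{matroid}, $g^*w_1$ lies in some $F$ with $\delta(F)\le b_1$. Rewrite $\beta$ along $F$, and then do the same in every term for $w_2,w_3,\dots$. At the end, each $g^*w_i$ is a combination of at most $b_i$ forms $x$ with $\theta_x^2\beta=0$.

Next, rewrite along any $F$ with $\delta(F)\le1$ and $\delta(F)<\dim F$. This lowers $\dim L$, so eventually no such $F$ is left. By Lemma \ref{matroid}(a), every nonzero $x$ with $\theta_x^2\beta=0$ then spans a line containing $n-1$ factors of $\beta$. Let $X$ consist of one generator of each such line.
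\end{proof}

\subsection{The semipositive cone}

For $\xi\in\bigwedge^kV^*$, let $\langle\xi\rangle$ be the semipositive form with matrix $\xi\otimes\bar\xi$. If $\alpha=\sum\langle\xi_j\rangle$, the $\xi_j$ span the \emph{range} of $\alpha$. The form is strongly positive when the $\xi_j$ can be chosen decomposable. We test this on the range, as in Horodecki's criterion for entanglement \cite{Ho}.

The unitary group $\mathrm U(n)$ of $U$ fixes every $\theta_w$. For $k\le n$, we regard $\tau(\alpha)$ as a symmetric matrix on $W^{\otimes k}$. It is the block of $\alpha$ on the weight space $z_1W\wedge\dots\wedge z_kW$.

\begin{lemma}\label{block}
For $k\le n$, a class $\alpha\in\N^k(A^e)$ is semipositive if and only if $\tau(\alpha)$ is.
\end{lemma}

\begin{proof}
The eigenspaces of $\alpha$ are polynomial representations of $\mathrm U(n)$ of degree $k\le n$. Each therefore has a nonzero vector of weight $(1^k,0^{n-k})$.
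\end{proof}

\begin{prop}\label{semi}
One has $\Strong^k(A^e)\ne\Semi^k(A^e)$ if $e=2$ and $3\le k\le n$, and also if $(e,k)=(3,2)$.
\end{prop}

\begin{proof}
Setting $z_s=0$ for $s>k$ preserves strong positivity. So, when we disprove strong positivity, we may assume that $n=k$.

\emph{The case $e=2$.} Put $\lambda=\theta_{\ee_1+\ee_2}-\theta_1-\theta_2$ and
\[
\alpha=\theta_1^{k-2}\Big(\theta_1^2+\frac2{k-1}\theta_1\theta_2+\theta_2^2+\lambda^2\Big).
\]
For $k=3$ this is the class used in \cite[Theorem 4.4]{Re}. Index the standard basis $\varepsilon_S$ of $W^{\otimes k}$ by the set $S$ of positions of $\ee_2$. By \eqref{tau},
\[
\frac{\tau(\alpha)}{2(k-2)!}=\Big(\sum_i\varepsilon_{\{i\}}\Big)^{\otimes2}+\sum_{|S|=2}(\varepsilon_\emptyset+\varepsilon_S)^{\otimes2},
\]
so $\alpha$ is semipositive.

Let $\xi$ be a decomposable vector in its range, and let $\xi_S$ be the coordinates of its component of weight $(1^k)$. The $\xi_{\{i\}}$ are all equal, and $\xi_{\{1,\dots,k\}}=0$. If $\xi_\emptyset\ne0$, then
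\[
\xi=\xi_\emptyset\bigwedge_s\big(z_s\ee_1+(Tz_s)\ee_2\big)
\]
for an endomorphism $T$ of $U^*$, and the $\xi_S/\xi_\emptyset$ are the principal minors of $T$. Thus $T$ is singular, and by invariance it has constant diagonal in every unitary basis. Triangularizing shows that $T$ is nilpotent.

In all cases, therefore, $\bar\xi_\emptyset\sum_{|S|=2}\xi_S=0$. But $\sum_{|S|=2}\tau(\alpha)_{S,\emptyset}>0$, so $\alpha$ is not strongly positive.

\emph{The case $(e,k)=(3,2)$.} Let $x,y,z$ be the basis of $W$. Regard $ww'$ and $w\wedge w'$ as the symmetric and antisymmetric parts of $w\otimes w'$. Put
\begin{gather*}
q_1=x^2+yz,\quad q_2=y^2+zx,\quad q_3=z^2+xy,\quad p=(x-y)\wedge(y-z),\\
M=9\sum_iq_i\otimes q_i-3\sum_{i\ne j}q_i\otimes q_j+21\,p\otimes p .
\end{gather*}
This is a semipositive matrix on $W\otimes W$, invariant under the exchange of the two factors. It satisfies $M_{ab,cd}=M_{cb,ad}$: by symmetry, the only cases to check are
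\[
M_{xx,yy}=M_{yx,xy}=-3,\qquad M_{xx,yz}=M_{yx,xz}=9/2 .
\]
So $M$ is a symmetric element of $\Sym^2W\otimes\Sym^2W$, and $M=\tau(\alpha)$ for a semipositive class $\alpha$. If $Q$ is the complex span of the $q_i$, the range of $\alpha$ is
\[
\textstyle(\bigwedge^2U^*\otimes Q)\oplus(\Sym^2U^*\otimes p).
\]

Let $\xi=(z_1w_1+z_2w_2)\wedge(z_1w_3+z_2w_4)$ lie in this range. Its first component is $f=w_1w_4-w_2w_3\in Q$. Its second is the quadratic map
\[
(s,t)\mapsto(sw_1+tw_2)\wedge(sw_3+tw_4).
\]
This map has values in $\CC p=\bigwedge^2H$, where $H$ is the space of forms vanishing at $(1,1,1)$. We show that $f=0$.

If the map is nonzero, we change basis in $U^*$ so that $w_1,w_3$ span $H$. The coefficient of $st$ then gives $w_2,w_4\in H$, so $f$ is singular at $(1,1,1)$. The gradients of the $q_i$ at this point are independent, so $f=0$.

If the map is zero, we may take $w_3=0$. Then $w_1\wedge w_4=0$, so $f=(ax+by+cz)^2$. The condition $f\in Q$ reads $a^2=2bc$, $b^2=2ca$, $c^2=2ab$, which again forces $f=0$.

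Hence the range is not spanned by decomposable vectors, and $\alpha$ is not strongly positive.
\end{proof}

\begin{rem}\label{norank}
Taking $\xi=z_1w\wedge z_2w'$ above shows that the range $Q\oplus\CC p$ of $M$ contains no nonzero tensor $w\otimes w'$. The weaker statement $\Sym^2\Psef^1(A^3)\ne\Semi^2(A^3)$ is dual to the existence of nonnegative symmetric ternary biquadratic forms that are not sums of squares, proved in \cite{ABP}.
\end{rem}

\section{Comparison of the cones}

\begin{lemma}\label{propagate}
Let $\mathcal C$ be one of $\Elem$, $\Psef$, $\Strong$, $\Semi$, and let $0\le a\le n$. Then $\alpha\in\mathcal C^k(A^e)$ if and only if $\alpha\theta_{e+1}^a\in\mathcal C^{k+a}(A^{e+1})$.
\end{lemma}

\begin{proof}
Let $\pi:A^{e+1}\to A^e$ be the projection. These cones are stable under $\pi^*$, $\pi_*$ and multiplication by $\theta_{e+1}$, and $\pi_*(\alpha\theta_{e+1}^n)=n!\,\alpha$.
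\end{proof}

When $e=3$, we identify $\bigwedge^2W$ with $W^*=\RR^3$ by the cross product, and we put
\[
p_1=(1,1,1),\quad p_2=(1,-1,-1),\quad p_3=(-1,1,-1),\quad p_4=(-1,-1,1).
\]

\subsection{Elementary classes and pseudoeffective classes}

Let $n\ge3$, $e=3$ and $n<k<2n$. Put $m=\min(5,k-1)$, and write $k-1=a_1+\dots+a_m$ with positive integers that differ by at most one. Then
\begin{equation}\label{pairs}
a_i+a_j\le\lceil(k-1)/2\rceil\le n-1\qquad(i\ne j).
\end{equation}
Choose integral $w_1,\dots,w_m\in W$, any three of which are independent. If $m=4$, take $w_i=p_i$. Put
\[
Y=\theta_{w_1}^{a_1}\cdots\theta_{w_m}^{a_m},\qquad b_i=n-a_i .
\]
By Lemma \ref{matroid}, $Y\theta_u\ne0$ for all $u\ne0$.

\begin{lemma}\label{injective}
Multiplication by $Y$ is injective on $\N^1(A^3)$.
\end{lemma}

\begin{proof}
Suppose that $YD=0$ and $D\ne0$. Then $D$ is indefinite. Up to sign, $D=\theta_{u'}+\theta_{u''}-\theta_u$ with $u,u'$ independent. After a hyperbolic rotation of $(u,u')$, the form $u$ is proportional to no $w_i$. Multiplying $YD=0$ by $\theta_u^n$ gives $Y\theta_u^n\theta_{u'}=0$.

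This product has at most $n$ factors on any line, at most $2n$ in any plane by \eqref{pairs}, and at most $3n$ in all. This contradicts Lemma \ref{matroid}.
\end{proof}

\begin{prop}\label{big}
There is a class $D\notin\Psef^1(A^3)$ such that $YD$ is effective.
\end{prop}

\begin{proof}
Cut $A^3$ successively by pullbacks, under the $w_i$, of general members of $|3\Theta|$. At each step the image under $w_i$ has dimension at least two, because $Y\theta_{w_i}\ne0$. By Bertini's theorem \cite[Theorem 3.3.1]{La}, the result is an irreducible variety $Y'$ whose class is a multiple of $Y$.

Choose an integral $v$ with all $w_i(v)\ne0$. As $k-1\ge n$, Lemma \ref{matroid}(b) gives $\iota_vY\ne0$. So $Y'$ is generically finite onto its image in $A^3/v(A)$. The pullback $D_0$ of an ample class from this quotient is therefore big on $Y'$. By Kodaira's lemma, $D=ND_0-h$ is effective on $Y'$ for some $N>0$. As a quadratic form, $D$ is negative at $v$.
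\end{proof}

\begin{prop}\label{rigid}
If $D\in\N^1(A^3)$ and $YD$ is elementary, then $D$ is pseudoeffective.
\end{prop}

\begin{proof}
The class $YD$ is killed by each $\theta_{w_i}^{b_i+1}$. Let $\alpha=g_*(\rho\,\Xi)$, with $\Xi=\prod_{x\in X}\theta_x^{n-1}$, be a nonzero term given by Proposition \ref{normal}. Write $g^*w_i=\sum_xc_{ix}x$. Row $i$ of the matrix $c$ has at most $b_i$ nonzero entries. Moving unused factors into $\rho$, we may assume that no column is zero. Then
\[
\Delta=\sum b_i-|X|\ge0 .
\]

Let $\omega=(w_i):\RR^3\hookrightarrow\RR^m$. Let $L_0\subset\RR^X$ be the inverse image of $\omega(\RR^3)$ under $c:\RR^X\to\RR^m$, and let $g_0:L_0\to\RR^3$ be the induced map. The forms in $X$ define a map $L\to L_0$ through which $g$ factors. Hence
\[
\alpha=g_{0*}(\rho_0\,\Xi)
\]
for a nonzero pseudoeffective class $\rho_0$ on $L_0$.

Let $r$ be the codimension of $c(\RR^X)+\omega(\RR^3)$ in $\RR^m$. Thus $r\le m-3\le2$ counts the relations among the $w_i$ that also hold among the rows of $c$. We have $\dim L_0=|X|-(m-3-r)$ and $\sum b_i=n(m-3)+d+1$. Therefore
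\begin{equation}\label{count}
0\le\operatorname{codim}\rho_0=n\dim L_0-(n-1)|X|-d=1+nr-\Delta .
\end{equation}

\emph{The case $r=0$.} We show that $\alpha\in Y\cdot\Psef^1(A^3)$. By \eqref{count}, $\rho_0$ is a constant or a divisor class, so it extends to a pseudoeffective class on $\RR^X$. By base change, $\alpha=\omega^*c_*(\rho_0\Xi)$. It suffices to show that
\begin{equation}\label{goal}
c_*(\rho_0\Xi)\in\theta_1^{a_1}\cdots\theta_m^{a_m}\cdot\Psef^1(A^m).
\end{equation}

Suppose that $\Delta=1$. Then $\rho_0$ is a constant, and $c_*\Xi$ is the Pontryagin product of the classes $\gamma$ attached to the columns of $c$. There are two possibilities.
\begin{itemize}
\item Every column has one nonzero entry, and one row $i$ has only $b_i-1$. Then $c_*\Xi$ is proportional to $\theta_i\prod_l\theta_l^{a_l}$.
\item Every row $l$ has $b_l$ nonzero entries, and exactly one column has two, in rows $i$ and $j$. Then $c_*\Xi$ is $\prod_{l\ne i,j}\theta_l^{a_l}$ times a pseudoeffective class on $A^2$. This class has codimension $a_i+a_j+1\le n$ and is killed by $\theta_i^{b_i+1}$ and $\theta_j^{b_j+1}$. Corollary \ref{stable}(b) applies to it.
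\end{itemize}
Both give \eqref{goal}.

Suppose that $\Delta=0$. Then $c$ is a direct sum of linear forms $c_i:\RR^{b_i}\to\RR$, and we push forward one block at a time. We may assume that the divisor is $\theta_{u+u'}$, where $u$ is a form on the $i$-th block and $u'$ is a form in the other variables. By base change, we may treat $u'$ as an independent coordinate.

The pushforward of $\theta_{u+u'}$ times the $i$-th block of $\Xi$ is then a pseudoeffective class on $A^2$. It has codimension $a_i+1\le n$ and is killed by $\theta_i^{b_i+1}$. By Corollary \ref{stable}(b), it is $\theta_i^{a_i}$ times a pseudoeffective divisor class. Repeating this for every block gives \eqref{goal}.

\emph{The case $r=2$.} Here $m=5$ and the columns of $c$ lie in $\omega(\RR^3)$, so each has at least three nonzero entries. Hence
\[
\Delta\ge\tfrac23\sum b_i\ge\tfrac23(3n+2)>2n+1,
\]
which contradicts \eqref{count}.

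\emph{The case $r=1$.} The common relation has a support $I$ with $|I|\ge4$. A column with a nonzero entry in $I$ has at least two there. Hence
\[
\Delta\ge\tfrac12\sum_{i\in I}b_i\ge\tfrac12\big(4n-(k-1)\big)\ge n+1 .
\]
By \eqref{count}, equality holds throughout. This forces $m=|I|=4$ and $k=2n-1$, that is, $(n,k)=(3,5)$.

Unless $(n,k)=(3,5)$, we have now proved that $YD\in Y\cdot\Psef^1(A^3)$, and Lemma \ref{injective} concludes.

\emph{The remaining terms for $(n,k)=(3,5)$.} When $r=1$, equality shows that $\rho_0$ is a constant and that $c$ is a $4\times4$ matrix with two nonzero entries in each row and column. The supports of the columns thus form two complementary pairs, and the columns lie in $\omega(\RR^3)$. Put
\[
P_1=\gamma_{(0,1,1)}*\gamma_{(0,1,-1)},
\]
and define $P_2,P_3$ by cyclic permutation. Since $w_i=p_i$, the class $\alpha$ is proportional to some $P_a*P_b$.

After subtracting a pseudoeffective class from $D$, we may therefore assume that $YD$ is a nonnegative combination of the $P_a*P_b$. Sign changes of the coordinates fix $Y$ and each $P_a$. By Lemma \ref{injective} they fix $D$, so $D=\sum t_a\theta_a$.

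Define a linear form on the part of multidegree $(1,2,2)$ by
\[
\phi([f|v|v'])=-f_1^2\,v_2v_3\,v_2'v_3' .
\]
This part of $P_a*P_b$ is the sum of the $[v''\times v'''|v|v']$ over the ways of distributing its four vectors. So $\phi(P_1*P_1)>0$, and $\phi(P_a*P_b)=0$ in all other cases.

By \eqref{expand}, $\phi(Y\theta_2)=\phi(Y\theta_3)=0$. Using $p_1\times p_2=(0,2,-2)$ and $p_3\times p_4=(0,2,2)$, one finds $\phi(Y\theta_1)=64$. Hence $t_1\ge0$, and $t_2,t_3\ge0$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
If $\min(k,d)\le n$, use Corollary \ref{stable}(a). Otherwise $e\ge3$. For $e=3$, Propositions \ref{big} and \ref{rigid} give an effective class that is not elementary. Lemma \ref{propagate} extends this to every $e$ and every $n<k<ne-n$.
\end{proof}

\subsection{Products of divisors and pseudoeffective classes}

\begin{prop}\label{pontryagin}
Suppose that $k>n$ and $d>e$. Let $v_1,\dots,v_d\in\RR^e$ be such that any $e$ of them are independent. Then $\gamma_{v_1}*\dots*\gamma_{v_d}$ is not in the closure of $\Sym^k\Psef^1(A^e)$.
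\end{prop}

\begin{proof}
This class is nonzero and is killed by every $\iota_{v_i}$. By Lemma \ref{compact}, it suffices to show that no class $g_*\beta\ne0$, with $\beta$ a product on $\RR^e$, is killed by every $\iota_{v_i}$.

If $g$ is singular, then $g_*\beta$ is killed by some $\theta_w\ne0$. Write $g_*\beta$ as a sum of monomials $[\zeta_1|\cdots|\zeta_n]$. Then $w$ divides every $\zeta_s$, so $\iota_{v_i}g_*\beta\ne0$ as soon as $w(v_i)\ne0$.

If $g$ is invertible, then $g_*\beta$ is a product $\theta_{w_1}\cdots\theta_{w_k}$. Count the pairs $(i,j)$ with $w_j(v_i)\ne0$. There are at least $k(d-e+1)$ of them, and at most $d(n-1)$ by Lemma \ref{matroid}(b). But
\[
k(d-e+1)-d(n-1)=(k-n)(d-e)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Pontryagin products of $d$ curves lie in $\Elem^k_d(A^e)$. So the asserted equalities follow from Corollary \ref{stable}(a) and Lemma \ref{compact}. By the same lemma, both closed cones lie in $\Elem^k(A^e)$. Theorem \ref{exotic} therefore gives the strict inclusions when $k,d>n$. In the remaining case of (1) we have $k>n$ and $d>e$, which is Proposition \ref{pontryagin}.
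\end{proof}

For $n=2$ we need one more example. It rests on the following bound, whose optimal form $\sum R_{ia}^4\ge11/9$ is contained in \cite[Theorem 3]{BEKTZ}.

\begin{lemma}\label{orth}
Every real orthogonal $3\times3$ matrix $R$ satisfies $\sum R_{ia}^4>6/5$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be the rows of the matrix $(3R_{ia}^2-1)$. Its row and column sums vanish. With $S=|x|^2+|y|^2+|z|^2$, we have $\sum R_{ia}^4=1+S/9$.

Three numbers $r_a$ with sum zero satisfy $2\sum r_a^4=(\sum r_a^2)^2$. Polarizing gives $6\sum x_a^2y_a^2=|x|^2|y|^2+2\langle x,y\rangle^2$. Now apply the same identity to $r_a=3R_{1a}R_{2a}$, for which $r_a^2=1-z_a+x_ay_a$. This gives
\[
3=S-4\sum_ax_ay_az_a+\tfrac13|x\times y|^2 .
\]
Since $x+y+z=0$, we have $|x\times y|^2\le S^2/12$. Each column $c_a$ satisfies $|c_a|^2\le2S/3$ and $|x_ay_az_a|\le|c_a|^3/(3\sqrt6)$. Thus
\[
3\le S+\tfrac49S^{3/2}+\tfrac1{36}S^2 .
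\]
The right side is less than $2.97$ when $S\le9/5$.
\end{proof}

\begin{prop}\label{surface}
For $n=2$ and $e=k\in\{3,4\}$, one has $\Sym^k\Psef^1(A^e)\ne\Psef^k(A^e)$.
\end{prop}

\begin{proof}
Put $p_0=0$. Let $\alpha\in\Psef^3(A^3)$ be the pushforward of $\prod_{i=0}^4\theta_{\ee_4+p_i}$ from $A^4$. Its part of multidegree $(1,2)$ is
\[
\sum\big[\,p_j-p_i\ \big|\ (p_b-p_a)\times(p_c-p_a)\,\big]=144\sum_u[u|u]+64\sum_{u'}[u'|u'] .
\]
The first sum runs over the ten partitions $\{i,j\}\sqcup\{a,b,c\}$ of $\{0,\dots,4\}$. On the right, $u$ runs over the four vectors $p_i/\sqrt3$, and $u'$ over the six vectors $(\ee_a\pm\ee_b)/\sqrt2$ with $a<b$.

On this part, consider the linear forms
\[
\phi_1([w|v])=|w\times v|^2,\qquad \phi_2([w|v])=\sum_aw_a^2v_a^2-\tfrac25\langle w,v\rangle^2 .
\]
Both vanish on $\alpha$. On a nonzero product $\theta_{w_1}\theta_{w_2}\theta_{w_3}$ we have $\phi_1\ge0$, with equality only if the $w_i$ form an orthogonal basis. In that case $\phi_2>0$ by Lemma \ref{orth}. So $\alpha$ is not a sum of products.

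Suppose that $\alpha\theta_4$ were a sum of products on $A^4$. It is killed by $\iota_{\ee_4}$. By Lemma \ref{matroid}(b), each of these products has at most one factor involving $\ee_4$. Multiplying by $\theta_4$ and pushing forward to $A^3$ would then write $\alpha$ as a sum of products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The equality for $k\le n$ is Corollary \ref{stable}(a). Let $d=2$ or $d=n=3$. By the same corollary, it suffices to treat $\gamma_{v_1}*\dots*\gamma_{v_d}$.

After a change of basis, the $v_i$ span $\RR^r$, and the class is $\beta\,\theta_{r+1}^n\cdots\theta_e^n$ with $\beta$ pseudoeffective on $A^r$. If $r=d$, we can take $\beta$ proportional to $\theta_1^{n-1}\cdots\theta_d^{n-1}$. If $r<d$, then $\beta$ has codimension $nr-d\le n$. In both cases it is a sum of products.

For the converse, we first show that strictness passes from $A^e$ to $A^{e+1}$ when $d$ is fixed. Suppose that $\alpha\theta_{e+1}^n$ is a sum of products. Each is killed by $\theta_{e+1}$, so it has a subspace $F\ni\ee_{e+1}$ with $\delta(F)=0$. Its factors in $F$ multiply to a multiple of $\prod\theta_{f_i}^n$, for any basis $(f_i)$ of $F$. So each product is $\theta_{e+1}^n$ times another product. Pushing forward shows that $\alpha$ is a sum of products.

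Now let $k>n$, $d\ge3$ and $(n,d)\ne(3,3)$. If $d>e$, use Proposition \ref{pontryagin}. If $d\le e$ and $(n-1)(d-2)>2$, that proposition applies on $A^{d-1}$. The only cases left are $n=2$ with $d\in\{3,4\}$ and $e\ge d$, and they follow from Proposition \ref{surface}.
\end{proof}

\subsection{Pseudoeffective classes and semipositive classes}

\begin{prop}\label{strong}
One has $\Psef^k(A^e)\ne\Strong^k(A^e)$ if $e=2$ and $3\le k\le n$, and also if $(e,k)=(3,2)$.
\end{prop}

\begin{proof}
First let $(e,k)$ be $(2,3)$ or $(3,2)$. The $\mathrm U(n)$-module $\bigwedge^kV^*$ then has two isotypic components. One is $\bigwedge^kU^*\otimes\Sym^kW$. The highest weight space $H$ of the other is, respectively,
\[
z_1\ee_1\wedge z_1\ee_2\wedge z_2W_\CC\qquad\text{or}\qquad\textstyle\bigwedge^2(z_1W_\CC).
\]
It is a full weight space of $\bigwedge^kV^*$. By Schur's lemma, an invariant form is a pair $(a,b)$ of Hermitian matrices on $\Sym^kW_\CC$ and on $H$. Averaging over $\mathrm U(n)$ preserves strong positivity, which has two consequences.
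\begin{enumerate}
\item Every pair $(0,b)$ with $b\ge0$ is strongly positive, because all vectors of $H$ are decomposable.
\item Every $a\ge0$ is the first entry of a strongly positive pair. Indeed, every $f\in\Sym^kW_\CC$ is the first component of a decomposable vector. A binary cubic is a product $w_1w_2w_3$, and we take $z_1w_1\wedge z_2w_2\wedge z_3w_3$. A ternary quadric has the form $w_1w_4-w_2w_3$, and we take the vector $\xi$ from the proof of Proposition \ref{semi}.
\end{enumerate}

By Proposition \ref{semi}, there is a semipositive class $\beta=(a,b)$ that is not pseudoeffective. Let $t\ge0$ be maximal such that $\alpha=h^k+t\beta$ is pseudoeffective. By Proposition \ref{split}, $\alpha=\sum\langle\xi_j\rangle$ with decomposable weight vectors $\xi_j$. Since $\alpha$ is positive definite, the $\xi_j$ that lie in $H$ span $H$.

Averaging gives $\alpha=\alpha'+(0,b_0)$, with $\alpha'$ strongly positive and $b_0$ positive definite. Choose a strongly positive pair $(a,b')$. For small $\epsilon>0$, the class
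\[
\alpha+\epsilon\beta=\alpha'+\epsilon(a,b')+\big(0,\,b_0+\epsilon(b-b')\big)
\]
is strongly positive. It is not pseudoeffective, by the choice of $t$.

For $e=2$ and $3<k\le n$, multiply this class by $\theta_1^{k-3}$. The result is strongly positive. It is not pseudoeffective, by Corollary \ref{stable}(b) and the equality $\N^k=\Sym^k\N^1$.
\end{proof}

One case is not reached from the previous ones by duality and Lemma \ref{propagate}. To treat it we combine extremality with the Hodge index theorem, as Babaee and Huh do for currents \cite{BH}.

\begin{prop}\label{last}
For $n=2$, one has $\Psef^3(A^3)\subsetneq\Strong^3(A^3)\subsetneq\Semi^3(A^3)$.
\end{prop}

\begin{proof}
Let $\Omega=\ee_1\wedge\ee_2\wedge\ee_3$. Define linear maps $\Phi$ and $\kappa$ on $\Sym^2W\otimes\Sym^2W^*$ by
\begin{align*}
\Phi(w^2\otimes v^2)&=[w|v]+[v|w]+\tfrac13w(v)^2\big([\Omega|1]+[1|\Omega]\big),\\
\kappa(w^2\otimes v^2)&=w(v)\,w\otimes v\in\operatorname{End}(W).
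\end{align*}
We claim that $\Phi$ maps $\kappa^{-1}(\RR I)$ isomorphically onto $\N^3(A^3)$. It is injective, and by \eqref{expand} the image contains every product. The $\mathrm{SL}(W)$-module $\kappa^{-1}(\RR I)$ is the sum of the irreducible module $\ker\kappa$ and a trivial module. The submodule corresponding to $\N^3(A^3)$ contains both, as the classes $\theta_1^2\theta_2$ and $\theta_1\theta_2\theta_3$ show. This proves the claim.

\emph{The second inclusion.} Take $M$ from the proof of Proposition \ref{semi}. Consider the symmetric bilinear form on $W$ with diagonal entries $1$ and other entries $-1$. It is nondegenerate and vanishes on the range of $M$. Use it to identify the second factor $W$ with $W^*$. The range of $M$ then consists of traceless matrices, so $\kappa(M)=0$.

The class $\Phi(M)$ is nonzero and semipositive. Its range lies in the weights $(1,2)$ and $(2,1)$, and in each of them it is the range of $M$. The extreme weight component of a decomposable vector is decomposable, and in these two weights a decomposable vector is a matrix of rank one. By Remark \ref{norank}, $\Phi(M)$ is not strongly positive.

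\emph{The first inclusion.} Let $T_j=w_j\otimes v_j$, for $1\le j\le4$, have positive traces and sum $I$. Then
\[
\alpha=\sum_j(\tr T_j)^{-1}\,\Phi(w_j^2\otimes v_j^2)\in\Strong^3(A^3).
\]
Assume that any three $w_j$ are independent, and likewise any three $v_j$. A combination of the $T_j$ with at least two nonzero coefficients then has rank at least two.

Suppose that $\alpha=\alpha'+\alpha''$ with both terms pseudoeffective. By Proposition \ref{split}, the part of $\alpha'$ of multidegree $(1,2)$ is a sum of terms $[w|v]$ with $w\otimes v$ in the span of the $T_j$. Hence
\[
\alpha'=\sum_jt_j(\tr T_j)^{-1}\,\Phi(w_j^2\otimes v_j^2)\quad\text{with}\quad\sum_jt_jT_j\in\RR I,
\]
and all the $t_j$ are equal.

So if $\alpha$ is pseudoeffective, it spans an extremal ray, and it is a limit of positive multiples of classes of irreducible threefolds. The Hodge index inequality \cite[\S1.6]{La} then gives
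\begin{equation}\label{hodge}
(\alpha\theta_1\theta_2\theta_3)^2\ge(\alpha\theta_1^2\theta_3)(\alpha\theta_2^2\theta_3).
\end{equation}

Now take, in terms of matrix units,
\begin{gather*}
T_1=\epsilon E_{11}+E_{12},\qquad T_2=(1-\epsilon)^2E_{21}+\epsilon E_{22},\\
T_3=E_{11}+E_{22}-T_1-T_2,\qquad T_4=E_{33}.
\end{gather*}
These have rank one, and $2\epsilon\alpha\to(\theta_1^2+\theta_2^2)\theta_3$ as $\epsilon\to0^+$. So \eqref{hodge} fails for small $\epsilon$.

Act on $(w_j)$ by a general element of $\GL_4(\RR)$ close to the identity, and on $(v_j)$ by its inverse transpose. This preserves $\sum T_j=I$, the positivity of the traces and the failure of \eqref{hodge}. It also puts both families in general position. The resulting class is not pseudoeffective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $e=k=2$, the equalities are \cite[Corollary C]{DELV}. If $\min(k,d)\le n$, then $\FF$ exchanges the three cones in codimension $k$ with those in codimension $d$, by Corollary \ref{stable}(a). This gives the equalities for $e=2$ and $k=2n-2$.

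By Propositions \ref{semi} and \ref{strong} and the same duality, both inclusions are strict for $e=2$ and $3\le k\le2n-3$, and for $e=3$ and $k\in\{2,3n-2\}$. For $e=3$ and $3\le k\le3n-3$, they are strict by Lemma \ref{propagate} if $n\ge3$, and by Proposition \ref{last} if $n=2$. Lemma \ref{propagate} then gives all cases with $e\ge4$.
\end{proof}

\begin{rem}
The equalities for $e=2$ and $k=2n-2$ were expected in \cite[Remarque 4.6]{Re}. On the other hand, Theorem \ref{main} and Corollary \ref{closed} show that $\Sym^k\Psef^1(A^e)$ is not closed when, for instance, $n\ge4$, $e\ge3$ and $d=3$. The compactness argument of \cite[Proposition 3.6]{Re} requires all products of nonzero factors to be nonzero, which holds only for $k\le n$.
\end{rem}

\begin{rem}\label{open}
We have not found generators of $\Psef^k(A^e)$ for $n<k<ne-n$. The classes of Proposition \ref{big} lie outside each of the closed cones $\Elem^k_m(A^3)$, but we do not know whether they lie in the closure of the union of these cones. We also do not know whether Theorem \ref{exotic} and Corollary \ref{closed} hold for $n=2$.
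\end{rem}

\end{document}
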